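\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{Problem}{Problem}[section]

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Event}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Reconstruction of random sign matrices from their Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a uniform random $n\times m$ matrix with entries $\pm1$. The Gram matrix $XX^\top$ does not change when the columns of $X$ are permuted or multiplied by $-1$. We prove that for a universal $c>0$ and all $m\le cn\log n$, with probability $1-n^{-\omega(1)}$ these operations produce every $n\times m$ sign matrix with the same Gram matrix as $X$. The conclusion fails when $m$ is a larger constant multiple of $n\log n$, so the transition has order $n\log n$; the previously available argument requires $m<n$. The reconstruction is stable. As a consequence, for every fixed ratio $m/n$, the matrix $X$ can be estimated with an arbitrarily small proportion of errors from a Gaussian perturbation of $XX^\top$, at a signal-to-noise ratio independent of $n$. For the sign prior, this proves the existence of the factorization phase predicted by Barbier, Camilli, Ko and Okajima.
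\end{abstract}

\maketitle

\section{Introduction}

Recovering a matrix $X$ from an exact or noisy copy of $XX^\top$ is a basic problem of high-dimensional inference. For bounded or slowly growing rank, its information-theoretic limits are well understood (see \cite{BKR,PBM} and references therein). The regime of {\it extensive rank}, in which the two dimensions of $X$ are proportional, is much harder, and outside of rotationally invariant models it has been studied mainly by methods of statistical physics \cite{BCKO,BM,CM,MKMZ}. When the entries of $X$ take two values, the same problem describes the recovery of patterns from the couplings of a Hopfield network \cite{CM}, and the recovery of a family of sets from its pairwise counts (see \cite{BGP,Kirkland} for related questions).

We now set up the problem. A {\it sign matrix} is a matrix with entries $\pm1$. For two arrays of the same shape, $d(\cdot,\cdot)$ denotes the number of entries in which they differ. For $n\times m$ sign matrices $X$ and $B$, put
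$$
\dist(X,B):=\min_{\Pi} d(X,B\Pi),
$$
where $\Pi$ runs over the $m\times m$ signed permutation matrices. Call $X$ {\it reconstructable} if every $n\times m$ sign matrix $B$ with $BB^\top=XX^\top$ satisfies $\dist(X,B)=0$. In the {\it noisy model} with signal-to-noise ratio $\lambda>0$, one observes
\begin{equation}\label{eq:model}
Y_{ij}=\sqrt{\lambda/n}\;(XX^\top)_{ij}+Z_{ij},\qquad 1\le i<j\le n,
\end{equation}
where the $Z_{ij}$ are standard Gaussians, independent of each other and of $X$. In both settings $X$ is uniform on $\{\pm1\}^{n\times m}$, and we ask:

\medskip
\begin{center}
\bf how many columns can be recovered, and how much noise can be tolerated?
\end{center}
\medskip

Counting gives the following restrictions. Here and below, $h$ is the binary entropy function and $\log$ is the natural logarithm.

\begin{theor}\label{th:lower}
{\rm(a)} Fix $\varepsilon>0$ and let $m\ge(\frac14+\varepsilon)n\log_2n$. Then $X$ is reconstructable with probability $o(1)$.

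{\rm(b)} Fix $\alpha,\lambda>0$ and $\varepsilon\in(0,1/2)$, and let $m/n\to\alpha$. If an estimator $\hat X=\hat X(Y)$ satisfies $\Exp\dist(X,\hat X)\le(\varepsilon+o(1))nm$, then
$\log(1+\alpha\lambda)\ge4\alpha(\log2-h(\varepsilon))$.
\end{theor}

The argument is standard, and we include it in Section~\ref{s:lower}.

In the positive direction, Kueng and Tropp \cite{KT} gave an efficient reconstruction algorithm which applies for $m$ up to about $\sqrt{2n}$. Uniqueness in a wider range follows from the work of Odlyzko \cite{Odlyzko} and of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. They showed, the latter for all $m\le n-C$, that typically the only sign vectors in the column span of $X$ are the columns and their negatives; and this span can be read off from $XX^\top$. For $m\ge n$ the span is typically the whole space, and the argument gives nothing. For the noisy model with $m/n\to\alpha$, Barbier, Camilli, Ko and Okajima \cite{BCKO} predicted, from simulations and mean-field computations, a {\it factorization phase}: beyond a finite value of $\lambda$, the factor $X$ itself can be estimated. We are not aware of a rigorous positive result for $m\ge n$ in either setting. Our main results are the next two theorems.

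\begin{theor}\label{th:exact}
For some universal $c>0$ and all $1\le m\le cn\log n$, the matrix $X$ is reconstructable with probability $1-n^{-\omega(1)}$.
\end{theor}

\begin{theor}\label{th:noisy}
Fix $\alpha,\lambda>0$ and let $m/n\to\alpha$. Let $\hat X$ be a sign matrix minimizing the sum of squared residuals in \eqref{eq:model}. Then, with probability $1-n^{-\omega(1)}$,
$$
\frac{\dist(X,\hat X)}{nm}\le\frac{e^{C(1+\alpha)}}{\alpha\sqrt\lambda},
$$
where $C$ is a universal constant.
\end{theor}

Combined with Theorem~\ref{th:lower}, these statements show that the transition for exact reconstruction takes place at $m=\Theta(n\log n)$. They also show that the factorization phase exists for every $\alpha$, and that the signal-to-noise ratio needed for a given accuracy is $e^{\Theta(\alpha)}$ as $\alpha\to\infty$. We do not determine the sharp constants, and we do not address the mean-field formulas of \cite{BCKO}. In the language of set systems, we obtain

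\begin{cor}\label{cor:sets}
Let $m\le cn\log n$, and let $S_1,\dots,S_m$ be independent uniform subsets of $[n]$. With probability $1-n^{-\omega(1)}$, no other multiset of $m$ subsets of $[n]$ has the same counts $|\{k:\,i,j\in S_k\}|$, $1\le i\le j\le n$.
\end{cor}

All three positive results reduce to a single inequality. Write $\|\cdot\|_F$ for the Frobenius norm.

\begin{theor}\label{th:stable}
There are universal $C,c>0$ such that for large $n$ and $1\le m\le cn\log n$, with probability at least $1-e^{-cn/\log n}$, every $n\times m$ sign matrix $B$ satisfies
$$
\dist(X,B)\le e^{C(1+m/n)}\sqrt n\,\|XX^\top-BB^\top\|_F.
$$
\end{theor}

A direct union bound cannot prove this: there are $2^{nm}$ candidates $B$, and each of them has the same Gram matrix as $X$ with probability at least $2^{-nm}$. Huang and Tikhomirov \cite{HT} faced the same circularity in the shotgun assembly of random graphs. Their solution was to record the false assembly only on a small sample of neighborhoods. Such a record is cheap to describe, yet it imposes many constraints on the random graph. They then extracted a permutation and finished with a self-bounding inequality. We follow this plan, with rows in place of neighborhoods.

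Suppose that many matrices $X$ have a competitor $B$ with $d(X,B)=\dist(X,B)=s$. For this outline, assume that $BB^\top=XX^\top$. Let $I$ consist of a small proportion $\gamma$ of the rows, and call the pair of submatrices $W=(X_I,B_I)$ the {\it witness}. Every other row $x$ of $X$, together with the corresponding row $b$ of $B$, satisfies the linear system
\begin{equation}\label{eq:system}
X_Ix=B_Ib.
\end{equation}

\medskip
{\bf Step I.} We show that the witness costs only $O(\gamma s)$ units of entropy beyond the cost of $|I|$ uniform rows. Hence, given $W$, a further row $x$ is uniform up to an entropy deficit $O(\gamma s/n)$.

\medskip
{\bf Step II.} As in the coin weighing problem of Erd\H os and R\'enyi \cite{ER}, a number of order $m/\log m$ of random rows suffices to tell apart all vectors with small integer entries. This is where the bound $m\le cn\log n$ comes from. Therefore, for two solutions of \eqref{eq:system}, the difference $b-b'$ determines the difference $x-x'$.

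\medskip
{\bf Step III.} We prove that a correspondence between sign vectors which respects differences, and covers the cube up to an entropy deficit $\Delta$, agrees with a signed permutation up to $O(\Delta)$ coordinates on average. This is the main new ingredient, and the linear dependence on $\Delta$ is essential.

\medskip
{\bf Step IV.} The first three steps produce an alignment of $B$ with $X$ having $O(\gamma s)$ errors. For small $\gamma$, this contradicts the definition of $s$.

\medskip
Step III draws on several known ideas. The observation that the difference of two binary vectors reveals both of them on its support is familiar from work on uniquely decodable code pairs; see \cite{AKKN}, where it is also combined with correlated pairs. Our couplings are built coordinate by coordinate, in the manner of Marton \cite{Marton}. Lemma~\ref{l:dictator} is a version of the Friedgut--Kalai--Naor theorem \cite{FKN} for a non-product measure.

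Section~\ref{s:prelim} contains notation, the one property of random matrices that we need, and the construction of the pair $(X,B)$. Sections~\ref{s:I}--\ref{s:IV} carry out the four steps. Theorem~\ref{th:lower} is proved in Section~\ref{s:lower}, and Section~\ref{s:further} lists open problems.

\section{Notation and preliminaries}\label{s:prelim}

The rows of $X$ and $B$ are denoted by $x_i$ and $b_i$, and $X_I$ is the submatrix formed by the rows indexed by $I$. We write $X_Iv$ for the vector $(\langle x_i,v\rangle)_{i\in I}$. Shannon entropy is denoted by $H$; see \cite{CT} for its basic properties. We use three elementary estimates.

\begin{itemize}
\item[(E1)] If $U,V$ are random vectors in $A^m$ with $|A|\le3$, then $H(U\,|\,V)\le3\sqrt{m\,\Exp\,d(U,V)}$. Indeed, with $q_k=\Prob\{U_k\ne V_k\}$, Fano's inequality gives $H(U_k\,|\,V_k)\le h(q_k)+q_k\log2\le3\sqrt{q_k}$, and it remains to apply Cauchy--Schwarz.
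\item[(E2)] A random sign with mean $\mu$ has entropy at most $\log2-\mu^2/2$.
\item[(E3)] A non-negative integer variable $t$ satisfies $H(t)\le1+\Exp\,t$, by comparison with the geometric distribution.
\end{itemize}

Let $C_0\ge1$ be the universal constant from Proposition~\ref{p:rigid}; its proof is independent of the choices made here. Set
$$
\gamma:=\frac1{200C_0},\qquad r:=\lfloor\gamma n\rfloor,\qquad
\kappa:=\exp\Big(-\frac{400}{\gamma}\Big(1+\frac mn\Big)\Big),\qquad
K:=\frac1\gamma\sqrt{\frac{1+m/n}{\kappa}},
$$
and $\varphi(u):=\log(em/u)$ for $1\le u\le m$. Note that $\varphi\ge1$, that $\log\binom mu\le u\varphi(u)$, and that $1\le K\le e^{C(1+m/n)}$ for a universal $C$. Until the end of Section~\ref{s:IV}, we assume that $n$ is large and $m\le\gamma n\log n/800$.

\begin{defi}
Let $\Event_{typ}$ be the set of $n\times m$ sign matrices $X$ such that the following holds. For every non-zero $v\in\{0,\pm1,\pm2\}^m$, with $u:=|\supp v|$, and every integer $i\in[r/\varphi(u),n]$, at least $i/4$ of the indices $j\le i$ satisfy $\langle x_j,v\rangle^2>4\kappa u$.
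\end{defi}

In particular, for $X\in\Event_{typ}$ and such $v,u,i$,
\begin{equation}\label{eq:typ}
\|X_{[i]}v\|^2\ge\kappa iu,\qquad\mbox{and}\qquad Xv\mbox{ has at least $n/4$ non-zero entries.}
\end{equation}

\begin{prop}\label{p:typ}
A uniform sign matrix lies outside $\Event_{typ}$ with probability at most $\eta^2$, where $\eta:=\exp(-c_1n/\log n)$ and $c_1>0$ is universal.
\end{prop}

\begin{proof}
Fix $v$ with $|\supp v|=u$, and let $p:=\Prob\{\langle x_1,v\rangle^2\le4\kappa u\}$. By the Erd\H os--Littlewood--Offord inequality \cite{Erdos}, $\langle x_1,v\rangle$ takes any given value with probability at most $\binom u{\lfloor u/2\rfloor}2^{-u}\le\min(1/2,u^{-1/2})$. If $4\kappa u<1$, this quantity bounds $p$. Otherwise at most $6\sqrt{\kappa u}$ integers have square at most $4\kappa u$, so $p\le6\sqrt\kappa\le\kappa^{1/4}$. In both cases
$$
p\le1/2,\qquad\log(1/p)\ge\tfrac14\min\big(\log(1/\kappa),\log(2u)\big).
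$$
We claim that $\log(1/p)\ge36u\varphi(u)^2/r$. If $u<\sqrt n$, the right side is $o(1)$. If $u\ge\sqrt n$, we use $u\varphi(u)^2\le2m$ to bound the right side by $100m/(\gamma n)$. This is at most $\frac14\log(1/\kappa)$ and at most $\frac18\log n$, and the claim follows.

For $p\le1/2$, Chernoff's inequality bounds the probability of at least $3i/4$ successes in $i$ trials by $p^{i/6}$. There are at most $\binom mu4^u\le e^{3u\varphi(u)}$ vectors $v$ with the given $u$. For $i\ge r/\varphi(u)$, the claim gives $e^{3u\varphi(u)}p^{i/12}\le1$. Summing over $v$, $u$ and $i$, we bound the probability in question by $nm\,2^{-r/(12\log(em))}$.
\end{proof}

\begin{defi}
For an integer $s\ge1$, let $\mathcal A_s$ be the set of $n\times m$ sign matrices $X$ for which there is an $n\times m$ sign matrix $B$ with
\begin{equation}\label{eq:bad}
d(X,B)=\dist(X,B)=s,\qquad K\sqrt n\,\|XX^\top-BB^\top\|_F<s.
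\end{equation}
\end{defi}

Replacing $B$ by $B\Pi$ preserves its Gram matrix, so every violation of the inequality $\dist(X,B)\le K\sqrt n\|XX^\top-BB^\top\|_F$ places $X$ in some $\mathcal A_s$. Our goal is to prove that
\begin{equation}\label{eq:goal}
|\mathcal A_s|\le\eta\,2^{nm}\qquad\mbox{for every }s\ge1.
\end{equation}

\begin{lemma}\label{l:small}
If $s\le n/8$, then $\mathcal A_s\cap\Event_{typ}=\emptyset$. In particular, \eqref{eq:goal} holds for such $s$.
\end{lemma}

\begin{proof}
Let $X\in\Event_{typ}$ and $d(X,B)=s$, and choose $j$ with $b_j\ne x_j$. By \eqref{eq:typ}, at least $n/4$ indices $i$ satisfy $\langle x_i,x_j-b_j\rangle\ne0$, and at least $n/8$ of them also satisfy $b_i=x_i$. For each of the latter, the $(i,j)$ entry of $XX^\top-BB^\top$ is a non-zero integer. Hence $\sqrt n\|XX^\top-BB^\top\|_F\ge n/\sqrt8>s$.
\end{proof}

Suppose now, towards a contradiction, that \eqref{eq:goal} fails for some $s>n/8$. Put
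$$
\tau:=s/n>1/8.
$$
Pick a uniform element of $\mathcal A_s$, attach to it a matrix satisfying \eqref{eq:bad}, and apply one independent uniform permutation to the rows of both. {\it In Sections~\ref{s:I} and~\ref{s:II}, and in the proof of Theorem~\ref{th:stable}, $(X,B)$ denotes the resulting random pair.} It satisfies \eqref{eq:bad}, and the pairs of rows $(b_i,x_i)$, $i\le n$, are exchangeable. Since $\mathcal A_s$ is invariant under row permutations, $X$ is uniform on $\mathcal A_s$. Therefore
\begin{equation}\label{eq:basic}
H(X)\ge nm\log2-\log(1/\eta),\qquad\Prob\{X\notin\Event_{typ}\}\le\eta=n^{-\omega(1)}.
\end{equation}
Let $R:=XX^\top-BB^\top$. By exchangeability and \eqref{eq:bad}, $\Exp R_{12}^2\le2\tau^2/(K^2n)$, and so
\begin{equation}\label{eq:noise}
\frac m\kappa\,\Exp R_{12}^2\le2\gamma^2\tau^2.
\end{equation}
Finally, put $I:=[r]$, $J:=[n]\setminus I$ and $W:=(X_I,B_I)$. The conditional law of $(b_j,x_j)$ given $W$ is the same for all $j\in J$.

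\section{Step I}\label{s:I}

In this section we show that a row outside of the witness remains almost uniform.

\begin{prop}\label{p:I}
We have $m\log2-H(x_n\,|\,W)\le15\gamma\tau$.
\end{prop}

Listing the entries in which $X_I$ and $B_I$ differ would cost about $r\tau\log(m/\tau)$, which is too much when $\tau$ is small compared with $m$. The next lemma removes the logarithm. The reason is that a row with few discrepancies can be decoded from few earlier rows.

\begin{lemma}\label{l:witness}
We have $H(X_I\,|\,B_I)\le13r\tau$.
\end{lemma}

\begin{proof}
Fix $0\le i<r$ and let $t_i:=d(x_{i+1},b_{i+1})$. By exchangeability, $t_i$ has the same law as $t:=d(x_1,b_1)$, and $\Exp\,t=\tau$. Say that $i$ is {\it early} if $t_i\ge1$ and $i<2r/\varphi(t_i)$; this depends on $t_i$ only. If $i$ is early, put $\hat x:=x_{i+1}$. Otherwise, let $\hat x$ minimize $\|X_{[i]}y-B_{[i]}b_{i+1}\|$ over all sign vectors $y$ with $d(y,b_{i+1})=t_i$, breaking ties by a fixed rule. Then
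\begin{equation}\label{eq:three}
H(x_{i+1}\,|\,X_{[i]},B_I)\le H(t_i)+H(\hat x\,|\,t_i,X_{[i]},B_I)+H(x_{i+1}\,|\,\hat x).
\end{equation}
By (E3), the first term is at most $1+\tau\le9\tau$.

If $i$ is not early, then $\hat x$ is a function of $(t_i,X_{[i]},B_I)$. If $i$ is early, there are at most $\binom m{t_i}$ possibilities for it. Thus the second term is at most
$$
\Exp\big[t\varphi(t)\,{\bf 1}\{t\ge1,\ i<2r/\varphi(t)\}\big].
$$
Since $\varphi\le r$, at most $3r/\varphi(t)$ integers $i\ge0$ satisfy $i<2r/\varphi(t)$. Hence the second terms add up to at most $3r\tau$.

To bound the third term, suppose that $X\in\Event_{typ}$ and $\hat x\ne x_{i+1}$. Then $i$ is not early and $t_i\ge1$, so $i\ge2r/\varphi(t_i)$. The vector $v:=(\hat x-x_{i+1})/2$ has support of size $u\le\min(2t_i,m)$. Consequently $\varphi(u)\ge\max(1,\varphi(t_i)-\log2)\ge\varphi(t_i)/2$, and \eqref{eq:typ} applies. Together with the minimality of $\hat x$, it gives
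$$
\kappa iu\le\|X_{[i]}v\|^2\le\|X_{[i]}x_{i+1}-B_{[i]}b_{i+1}\|^2=\sum_{j\le i}R_{j,i+1}^2.
$$
It follows that $\Exp\,d(\hat x,x_{i+1})\le\kappa^{-1}\Exp R_{12}^2+m\eta$. By (E1) and \eqref{eq:noise}, the third term is at most $3\sqrt{2\gamma^2\tau^2+m^2\eta}\le\tau$. Summing \eqref{eq:three} over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:I}]
By Lemma~\ref{l:witness}, $H(W)=H(B_I)+H(X_I\,|\,B_I)\le rm\log2+13\gamma s$. Also, $\log(1/\eta)\le\gamma s$, because $s>n/8$ and $n$ is large. Using exchangeability and \eqref{eq:basic}, we get
$$
(n-r)H(x_n\,|\,W)\ge H(X_J\,|\,W)\ge H(X)-H(W)\ge(n-r)m\log2-14\gamma s.
$$
It remains to divide by $n-r\ge0.99n$.
\end{proof}

\section{Step II}\label{s:II}

The following quantity measures how far a correspondence between sign vectors is from respecting differences.

\begin{defi}\label{d:defect}
Let $(\beta,\xi)$ be a random element of $\{\pm1\}^m\times\{\pm1\}^m$. Its {\rm additive defect} is
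$$
\sup H(\xi-\xi'\,|\,\beta-\beta'),
$$
where the supremum is over all couplings of two copies $(\beta,\xi)$ and $(\beta',\xi')$ of this element.
\end{defi}

\begin{prop}\label{p:II}
Let $a(W)$ be the additive defect of the conditional law of $(b_n,x_n)$ given $W$. Then $\Exp\,a(W)\le10\gamma\tau$.
\end{prop}

\begin{proof}
Call $W$ {\it regular} if $\|X_Iv\|^2\ge\kappa r|\supp v|$ for all $v\in\{0,\pm1,\pm2\}^m$. By \eqref{eq:typ} and \eqref{eq:basic}, $W$ is regular with probability at least $1-\eta$. For any $W$ we have $a(W)\le m\log3$.

Fix a regular $W$, and consider any coupling of two copies $(\beta,\xi)$, $(\beta',\xi')$ of the conditional law. Put $\varrho:=\|X_I\xi-B_I\beta\|$ and $\varrho':=\|X_I\xi'-B_I\beta'\|$. Let $y\in\{0,\pm2\}^m$ minimize $\|X_Iy-B_I(\beta-\beta')\|$, with ties broken by a fixed rule, so that $y$ is a function of $\beta-\beta'$. The vector $\xi-\xi'$ is an admissible choice, and its residual is at most $\varrho+\varrho'$. Hence $v:=(y-\xi+\xi')/2\in\{0,\pm1,\pm2\}^m$ satisfies $\|X_Iv\|\le\varrho+\varrho'$, and regularity gives
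$$
\Exp\,d(y,\xi-\xi')\le\frac{4\,\Exp\varrho^2}{\kappa r}=\frac4{\kappa r}\,\Exp\Big[\sum_{i\in I}R_{in}^2\,\Big|\,W\Big].
$$
By (E1), $a(W)$ is at most $3\sqrt m$ times the square root of the right side. Averaging over $W$ and using Jensen's inequality and \eqref{eq:noise}, we obtain
$$
\Exp\,a(W)\le6\sqrt{m\kappa^{-1}\Exp R_{12}^2}+\eta m\log3\le10\gamma\tau.\qedhere
$$
\end{proof}

\section{Step III}\label{s:III}

This section is independent of the previous constructions. The letter $C$ denotes universal constants that may change from line to line.

\begin{prop}\label{p:rigid}
Let $(\beta,\xi)$ be a random element of $\{\pm1\}^m\times\{\pm1\}^m$ with additive defect at most $\Delta$ and with $H(\xi)\ge m\log2-\Delta$. Then some deterministic signed permutation matrix $\Pi$ satisfies
$$
\Exp\,d(\xi,\beta\Pi)\le C_0\Delta,
$$
where $C_0\ge1$ is universal.
\end{prop}

We will couple $\beta$ with a correlated copy and show that $\xi$ inherits the full correlation. This is possible only if most coordinates of $\xi$ are, up to sign, close to single coordinates of $\beta$.

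First, take $\beta'=\beta$ in Definition~\ref{d:defect}, and let $\xi,\xi'$ be conditionally independent given $\beta$. This gives
$H(\xi\,|\,\beta)=H(\xi-\xi'\,|\,\beta,\xi')\le H(\xi-\xi')\le\Delta$. Consequently,
\begin{equation}\label{eq:ent}
H(\beta)\ge m\log2-2\Delta,\qquad H(\beta\,|\,\xi)\le2\Delta.
\end{equation}
For $l\le m$, define
$$
\mu_l:=\Exp[\beta_l\,|\,\beta_1,\dots,\beta_{l-1}],\qquad\psi_l:=\beta_l-\mu_l,\qquad\sigma_l^2:=1-\mu_l^2.
$$
By (E2) and the chain rule,
\begin{equation}\label{eq:means}
\sum_l\Exp\mu_l^2\le4\Delta,\qquad\sum_k(\Exp\xi_k)^2\le2\Delta.
\end{equation}

Let $\theta:=1/4$. We generate $(\beta,\beta')$ one coordinate at a time; primes mark quantities computed from $\beta'$. Given the first $l-1$ coordinates of both vectors, which we call the {\it past}, the pair $(\beta_l,\beta'_l)$ equals $(y,y')\in\{\pm1\}^2$ with probability
\begin{equation}\label{eq:coupling}
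\frac{1+y\mu_l}2\cdot\frac{1+y'\mu'_l}2\cdot\big(1+\theta(y-\mu_l)(y'-\mu_l')\big).
\end{equation}
These numbers are non-negative and add up to one, and
\begin{equation}\label{eq:mart}
\Exp[\psi_l\,|\,\mbox{past}]=\Exp[\psi'_l\,|\,\mbox{past}]=0,\qquad
\Exp[\psi_l\psi_l'\,|\,\mbox{past}]=\theta\sigma_l^2\sigma_l'^2.
\end{equation}
In particular, both $\beta$ and $\beta'$ have the required law. Given $(\beta,\beta')$, draw $\xi$ and $\xi'$ independently from the conditional laws corresponding to $\beta$ and $\beta'$. This is the coupling used in the rest of the section.

\begin{lemma}\label{l:corr}
We have $\Exp\langle\xi,\xi'\rangle\ge\theta m-C\Delta$.
\end{lemma}

\begin{proof}
Let $\nu(y,y'):=(1+\theta yy')/4$, so that $\nu\ge3/16$. The probabilities \eqref{eq:coupling} differ from those of $\nu$ by at most $C(|\mu_l|+|\mu_l'|)$. Relative entropy is bounded by the $\chi^2$ divergence, so the relative entropy of \eqref{eq:coupling} with respect to $\nu$ is at most $C(\mu_l^2+\mu_l'^2)$. By the chain rule and \eqref{eq:means}, the law of $(\beta,\beta')$ has relative entropy at most $C\Delta$ with respect to $\nu^{\otimes m}$. The same bound then holds for the average relative entropy of the conditional laws given $\beta-\beta'$. Under $\nu^{\otimes m}$, the conditional law of $\beta$ is uniform on $2^{m-d(\beta,\beta')}$ points. Therefore
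$$
H(\beta\,|\,\beta-\beta')\ge\big(m-\Exp\,d(\beta,\beta')\big)\log2-C\Delta.
$$
On the other hand, $\xi-\xi'$ determines $\xi$ at every coordinate where $\xi$ and $\xi'$ differ. Using \eqref{eq:ent} and the bound on the additive defect, we get
\begin{align*}
H(\beta\,|\,\beta-\beta')&\le H(\beta\,|\,\xi)+H(\xi-\xi'\,|\,\beta-\beta')+H(\xi\,|\,\xi-\xi')\\
&\le3\Delta+\big(m-\Exp\,d(\xi,\xi')\big)\log2.
\end{align*}
The two estimates give $\Exp\langle\xi,\xi'\rangle\ge\Exp\langle\beta,\beta'\rangle-C\Delta$. Finally, by \eqref{eq:mart},
$$
\Exp\beta_l\beta_l'=\Exp[\mu_l\mu_l'+\theta\sigma_l^2\sigma_l'^2]\ge\theta-2\Exp\mu_l^2,
$$
and we conclude by \eqref{eq:means}.
\end{proof}

Since each $\beta_l$ takes two values, any function $g$ of $\beta$ has a martingale expansion
$$
g=\Exp g+\sum_la_l\psi_l,\qquad\Var g=\sum_l\Exp a_l^2\sigma_l^2,
$$
in which $a_l$ is a function of $\beta_1,\dots,\beta_{l-1}$. Put $w_l:=a_l\sigma_l^2$ and $c_l:=\Exp w_l=\Exp g\psi_l$. For $k\le m$, we apply this expansion to $g:=\Exp[\xi_k\,|\,\beta]$ and define
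$$
\delta_k:=(\Exp g)^2+\Exp(\xi_k-g)^2+\sum_l\Exp a_l^2\sigma_l^2\mu_l^2+\sum_l\Var w_l.
$$

\begin{lemma}\label{l:sum}
We have $\sum_k\delta_k\le C\Delta$.
\end{lemma}

\begin{proof}
For any function $g$ of $\beta$, the relations \eqref{eq:mart} give
$\Cov(g,g')=\theta\sum_l\Exp w_lw_l'$.
Since $\Exp w_lw_l'\le\Exp w_l^2\le\Exp a_l^2\sigma_l^2$, we deduce that $\Cov(g,g')\le\theta\Var g$. Applying this inequality to the function $w_l$ itself, we improve the estimate to
$$
\Exp w_lw_l'\le\Exp w_l^2-(1-\theta)\Var w_l=\Exp a_l^2\sigma_l^2-\Exp a_l^2\sigma_l^2\mu_l^2-\tfrac34\Var w_l.
$$
Now take $g=\Exp[\xi_k\,|\,\beta]$. Then $\Exp\xi_k\xi_k'=\Exp gg'$ and $\Var g=1-(\Exp g)^2-\Exp(\xi_k-g)^2$. Hence
$$
\Exp\xi_k\xi_k'\le(\Exp\xi_k)^2+\theta\big(1-\tfrac34\delta_k\big).
$$
Sum over $k$, and compare with Lemma~\ref{l:corr} using \eqref{eq:means}.
\end{proof}

\begin{lemma}\label{l:dictator}
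For every $k$ there are an index $l(k)$ and a sign $\epsilon(k)$ such that
$\Prob\{\xi_k\ne\epsilon(k)\beta_{l(k)}\}\le C\delta_k$.
\end{lemma}

\begin{proof}
Write $\delta:=\delta_k$. We may assume that $\delta$ is smaller than a suitable universal constant. Let $L:=\sum_lc_l\psi_l$. The decomposition
$$
\xi_k-L=(\xi_k-g)+\Exp g+\sum_l(a_l-c_l)\psi_l
$$
is orthogonal, and $a_l-c_l=a_l\mu_l^2+(w_l-c_l)$. We also have $c_l^2\le2w_l^2+2(w_l-c_l)^2$ and $w_l^2\le a_l^2\sigma_l^2$. These facts give
\begin{equation}\label{eq:linear}
\|\xi_k-L\|_2^2\le2\delta,\qquad\sum_lc_l^2\,\Exp\mu_l^2\le2\delta,\qquad\sum_lc_l^2\le1.
\end{equation}

We first find one large coefficient. Applying the maximal coupling at each coordinate in turn, construct independent uniform signs $\tilde\beta_l$ such that $\tilde\beta_l\ne\beta_l$ with conditional probability $|\mu_l|/2$ given the earlier coordinates. The variables $\psi_l-\tilde\beta_l$ are martingale differences with conditional variances at most $2|\mu_l|$. For $\tilde L:=\sum_lc_l\tilde\beta_l$, the Cauchy--Schwarz inequality and \eqref{eq:linear} yield
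$$
\|L-\tilde L\|_2^2\le2\sum_lc_l^2\,\Exp|\mu_l|\le2\sqrt{2\delta}.
$$
Thus $\|\xi_k-\tilde L\|_2\le C\delta^{1/4}$. Since $|\xi_k|=1$, and $\|\tilde L\|_6\le C$ by Khintchine's inequality, both $\Exp\tilde L^2$ and $\Exp\tilde L^4$ lie within $C\delta^{1/4}$ of $1$. Hence
$$
\max_lc_l^2\ge\sum_lc_l^4=\tfrac12\big(3(\Exp\tilde L^2)^2-\Exp\tilde L^4\big)\ge1-C\delta^{1/4}.
$$
Let $l$ attain the maximum. Replacing $\xi_k$ by $-\xi_k$ if necessary, assume that $c_l>0$. Then $c_l\ge1/2$, so $\|\mu_l\|_2\le\sqrt{8\delta}$ by \eqref{eq:linear}. Put $q:=\Prob\{\xi_k\ne\beta_l\}$. From $c_l=\Exp\xi_k\psi_l=1-2q-\Exp\xi_k\mu_l$ we obtain
$$
q\le C\delta^{1/4},\qquad|1-c_l|\le2q+\sqrt{8\delta}.
$$

It remains to improve the bound on $q$. Let $L^*:=L-c_l\psi_l$. This is a sum of martingale differences bounded by $2|c_j|$, $j\ne l$, so Azuma's inequality gives
$$
\|L^*\|_4\le C\Big(\sum_{j\ne l}c_j^2\Big)^{1/2}\le C(1-c_l^2)^{1/2}\le C(q^{1/2}+\delta^{1/4}).
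$$
Multiply the identity
$$
\xi_k-\beta_l=(\xi_k-L)+(c_l-1)\beta_l-c_l\mu_l+L^*
$$
by $\xi_k-\beta_l$ and take expectations. We have $\|\xi_k-\beta_l\|_2=2q^{1/2}$ and $\|\xi_k-\beta_l\|_{4/3}=2q^{3/4}$, so H\"older's inequality gives
$$
4q\le Cq^{1/2}(\delta^{1/2}+q)+Cq^{3/4}(q^{1/2}+\delta^{1/4}).
$$
As $q\le C\delta^{1/4}$ is small, the terms $q^{3/2}$ and $q^{5/4}$ can be absorbed into the left side. What remains implies $q\le C\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
Let $q_k:=\Prob\{\xi_k\ne\epsilon(k)\beta_{l(k)}\}$. By Lemmas~\ref{l:sum} and~\ref{l:dictator}, $\sum_kq_k\le C\Delta$. Call $k$ {\it good} if $q_k\le1/10$; at most $C\Delta$ indices are not good. Call a good $k$ {\it repeated} if $l(k)=l(k')$ for some good $k'<k$. In that case $H(\xi_k\,|\,\xi_{k'})\le h(1/5)<\log2$. By the chain rule, the number of repeated indices is at most $\Delta/(\log2-h(1/5))$.

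The map $k\mapsto l(k)$ is injective on the good indices that are not repeated. Choose $\Pi$ so that $(\beta\Pi)_k=\epsilon(k)\beta_{l(k)}$ for all of them. Each of the other $C\Delta$ indices contributes at most $1$ to $\Exp\,d(\xi,\beta\Pi)$, and the result follows.
\end{proof}

\section{Step IV}\label{s:IV}

We return to the pair $(X,B)$ constructed in Section~\ref{s:prelim}, and derive an upper bound for $s$ in terms of $s$ itself.

\begin{proof}[Proof of Theorem~\ref{th:stable}]
For each value of $W$, apply Proposition~\ref{p:rigid} to the conditional law of $(b_n,x_n)$. We may take $\Delta$ to be the sum of $a(W)$ and the entropy deficit of $x_n$ under this law. By Propositions~\ref{p:I} and~\ref{p:II}, the average of $\Delta$ is at most $25\gamma\tau$. We obtain a signed permutation matrix $\Pi=\Pi(W)$ which serves all rows in $J$ at once:
$$
D:=d(X_J,B_J\Pi)\qquad\mbox{satisfies}\qquad\Exp D\le25C_0\gamma s\le s/8.
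$$

Next we control $\Pi$ on the rows of the witness. Let $N$ be the number of indices $k$ with $\Pi e_k\ne e_k$, where $e_k$ is the $k$-th coordinate vector. Suppose that $X\in\Event_{typ}$. For each such $k$, applying \eqref{eq:typ} to $v=e_k-\Pi e_k$ shows that the $k$-th columns of $X$ and $X\Pi$ differ in at least $n/4$ entries. At least $n/5$ of these entries lie in $J$. Hence
$$
Nn/5\le d(X_J,X_J\Pi)\le D+d(B_J\Pi,X_J\Pi)\le D+s,
$$
and so $d(X_I,X_I\Pi)\le rN\le5\gamma(D+s)$. Since $\dist(X,B)=s$, on the event $\{X\in\Event_{typ}\}$ we have
$$
s\le d(X,B\Pi)\le D+d(X_I,X_I\Pi)+d(X_I,B_I)\le2D+5\gamma s+d(X_I,B_I).
$$
By exchangeability, $\Exp\,d(X_I,B_I)\le\gamma s$. Taking expectations and using \eqref{eq:basic}, we arrive at
$$
(1-\eta)s\le s/4+6\gamma s,
$$
which is false. Together with Lemma~\ref{l:small}, this proves \eqref{eq:goal}.

The set $\mathcal A_s$ is empty for $s>nm$. Thus a uniform sign matrix avoids every $\mathcal A_s$ with probability at least $1-nm\eta$. Recalling that $K\le e^{C(1+m/n)}$, we get the theorem.
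\end{proof}

From now on, $X$ is again uniform on $\{\pm1\}^{n\times m}$. Theorem~\ref{th:exact} is the case $BB^\top=XX^\top$ of Theorem~\ref{th:stable}. We now deduce the other two statements.

\begin{proof}[Proof of Theorem~\ref{th:noisy}]
With probability $1-e^{-\Omega(n^2)}$, we have $\sum_{i<j}Z_{ij}^2\le n^2$. On this event the residual vector of $X$ has norm at most $n$, and hence so does that of $\hat X$. The matrix $XX^\top-\hat X\hat X^\top$ is symmetric with zero diagonal, so the triangle inequality gives
$$
\|XX^\top-\hat X\hat X^\top\|_F\le2\sqrt2\,n^{3/2}\lambda^{-1/2}.
$$
Apply Theorem~\ref{th:stable}, divide by $nm$, and increase $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Let $X_{ik}=1$ if $i\in S_k$, and $X_{ik}=-1$ otherwise. Encode a competing multiset by $B$ in the same way. The counts determine both $XX^\top$ and the vector of row sums $X{\bf 1}$. By Theorem~\ref{th:exact} and Proposition~\ref{p:typ}, we may assume that $B=X\Pi$ and $X\in\Event_{typ}$. Then $X(\Pi{\bf 1}-{\bf 1})=0$, and \eqref{eq:typ} forces $\Pi{\bf 1}={\bf 1}$. Thus $\Pi$ is an ordinary permutation matrix.
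\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{s:lower}

(a) Two sign matrices are at distance zero exactly when their columns form the same multiset up to signs. It follows that appending columns to a non-reconstructable matrix keeps it non-reconstructable. We may therefore assume that $m=\lceil(\frac14+\varepsilon)n\log_2n\rceil$.

Let $M:=\binom n2$. By Markov's inequality, $\sum_{i<j}\langle x_i,x_j\rangle^2\le Mm\log n$ with probability at least $1-1/\log n$. By a volume comparison, the number of integer points in the corresponding ball of $\mathbb R^M$ is at most
$$
(Cm\log n)^{M/2}=2^{(1/4+o(1))n^2\log_2n}.
$$
Each Gram matrix arises from at most $2^mm!=2^{o(n^2)}$ reconstructable matrices. Since $nm\ge(\frac14+\varepsilon)n^2\log_2n$, the probability that $X$ is reconstructable is at most $1/\log n+o(1)$.

\medskip
(b) Each $Y_{ij}$ has variance $1+\lambda m/n$. The Gaussian distribution maximizes differential entropy for a given variance, so
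$$
H(X)-H(X\,|\,Y)\le\tfrac12M\log(1+\lambda m/n).
$$
Given $Y$, the matrix $X$ is specified by an optimal signed permutation for $\hat X$ together with the set of erroneous entries. Hence
$$
H(X\,|\,Y)\le\log(2^mm!)+nm\,h\Big(\frac{\Exp\dist(X,\hat X)}{nm}\Big)\le nm\big(h(\varepsilon)+o(1)\big).
$$
Combine the two inequalities with $H(X)=nm\log2$, divide by $n^2$, and let $n\to\infty$. \qed

\section{Further questions}\label{s:further}

Theorems~\ref{th:lower} and~\ref{th:exact} differ by a constant factor. Proposition~\ref{p:rigid} is informative only when the entropy deficit is a small proportion of $m$, and this prevents our method from approaching the counting bound.

\begin{Problem}
Fix $\varepsilon>0$. Is $X$ reconstructable with probability $1-o(1)$ whenever $m\le(\frac14-\varepsilon)n\log_2n$?
\end{Problem}

In the noisy model, we do not expect the rate $\lambda^{-1/2}$ to be optimal, and our argument does not describe the onset of the factorization phase.

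\begin{Problem}
For fixed $\alpha$, does the optimal proportion of errors decay exponentially in $\lambda$? Is there a critical value of $\lambda$ at which it drops discontinuously?
\end{Problem}

Finally, Step III uses in several places that the entries are unbiased signs.

\begin{Problem}
Do Theorems~\ref{th:exact} and~\ref{th:noisy} extend, with the appropriate group of symmetries, to matrices whose entries are drawn independently from any non-degenerate distribution with finite support?
\end{Problem}

\end{document}
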